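\documentclass[reqno]{amsart}
\usepackage{amssymb,euscript,enumerate}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fQ}{{\EuScript Q}}
\newcommand{\fR}{{\EuScript R}}
\newcommand{\ga}{\alpha}
\newcommand{\gt}{\theta}
\newcommand{\gl}{\lambda}
\newcommand{\Eu}{\operatorname{Eu}}
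\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}
\parskip=3pt

\title[Wall crossing and characteristic cycles]{Wall crossing and characteristic cycles of Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46}
\keywords{Harish-Chandra module, characteristic cycle, coherent continuation, $W$-graph}

\begin{abstract}
For every real reductive linear group, the multiplicities along commutative $K$-orbits are computed in the characteristic cycles of all Harish-Chandra modules. At regular integral infinitesimal character they count walks in the $W$-graph. The formula comes from an exact wall crossing rule, valid for any orbit and complex simple root satisfying a centralizer condition.
\end{abstract}

\maketitle

\section*{Introduction}

The characteristic cycle of a Harish-Chandra module $X$ has the form $CC(X)=\sum m_\fQ(X)[\bar{T^*_\fQ\fB}]$, with $\fQ$ running over the $K$-orbits in the flag variety $\fB$. It determines the associated variety, and on the dual side it defines the micro-packets of \cite{ABV}. Associated cycles can now be computed by an algorithm of Adams and Vogan (\cite{AV}). No comparable algorithm for the multiplicities $m_\fQ(X)$ is available; see the discussion in \cite{ABM}. In this article we find a formula for a family of these multiplicities which holds for every group and every module.

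Earlier computations restrict the module or the group. Barchini and Zierau (\cite{BZ}) determine the characteristic cycles of the highest weight Harish-Chandra modules for $Sp(2n,\R)$ with regular integral infinitesimal character, and Zierau (\cite{Z}) treats the other hermitian groups. Schubert varieties in cominuscule flag varieties are studied in \cite{BFL}, \cite{BF} and \cite{MS}. Graham, Jeon and Larson (\cite{GJL}) prove irreducibility for some orbit closures for $U(p,q)$ having small resolutions, and type $G_2$ is settled in \cite{ABM}. Irreducibility fails in general, even in type $A$ (\cite{KSa}).

Call $\fQ=K\cdot\fb$ \emph{commutative} if $[\fn\cap\fk,\fn\cap\fp]=0$, where $\fn$ is the nilradical of $\fb$. Such an orbit is raised by complex simple reflections $s_1,\dots,s_k$ to an orbit $\fQ_k$ at which the orbits form a normal crossing stratification, so that $m_{\fQ_k}$ is elementary. Theorem \ref{thm:main} states that, in terms of coherent continuation,
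\[
m_\fQ(X)=m_{\fQ_k}\big((1+s_k)\cdots(1+s_1)X\big)\quad\text{for all } X.
\]
For irreducible $X$ this is a sum, without signs, over walks in the $W$-graph. There is a version for arbitrary infinitesimal character. For Schubert varieties the multiplicities are the coefficients of a Bott--Samelson product in the Kazhdan--Lusztig basis. The formula gives the whole characteristic cycle for the modules of \cite{BZ} and \cite{Z}, for highest weight modules with spherical associated variety in simply laced types, and for $SL(n,\R)$-modules whose associated variety consists of matrices of square zero.

Our method is to compute part of the Weyl group action on conormal cycles. By \cite{Hotta} and \cite{Tanisaki}, a complex simple reflection $s$ raising $\fQ$ to $s\circ\fQ$ gives an inequality $m_\fQ(X)\le m_{s\circ\fQ}((1+s)X)$. The difference involves unknown intersection multiplicities. This positivity is used in \cite{BZ} to bound a multiplicity, and that argument was our starting point. Theorem \ref{thm:step} shows that equality holds under a centralizer condition, which makes sense for any orbit. The proof compares two orders of vanishing on a conormal variety. It needs no resolution of singularities and no homogeneity of the normal slice.

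There is a precedent for the notion of commutative orbit. For complex groups these orbits correspond to the commutative Weyl group elements of \cite{FS}, and we have borrowed the name from there. We do not obtain $m_\fQ$ for every $\fQ$, so the general problem is not solved here.

The article is arranged as follows. Section 1 collects known facts about characteristic cycles and coherent continuation. Commutative orbits are described in Section 2. Section 3 proves the geometric lemma on which the rest depends. The two theorems are in Section 4, and Section 5 gives consequences and examples.

\section{Preliminaries}

\subsection{The symmetric pair}
Let $G$ be a connected complex reductive group with an involution $\gt$. Let $K$ be the identity component of $G^\gt$ and write $\fg=\fk+\fp$. We identify $\fg^*$ with $\fg$ by a nondegenerate symmetric form invariant under $G$ and $\gt$. The cotangent space of $\fB$ at $\fb$ is then the nilradical $\fn$, and the conormal space of $\fQ=K\cdot\fb$ is $\fn\cap\fp$. Put $T_\fQ=\bar{T^*_\fQ\fB}$.

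Each $\fb$ contains a $\gt$-stable Cartan subalgebra $\fh$. Let $\Delta^+$ be the set of roots in $\fn$, and choose root vectors $E_\gamma$. A root is imaginary, real or complex according as $\gt\gamma$ is $\gamma$, $-\gamma$ or neither. An imaginary root is compact if $E_\gamma\in\fk$ and noncompact if $E_\gamma\in\fp$. Set
\[
\Psi(\fb)=\{\gamma\in\Delta^+:\gt\gamma\in\Delta^+\}.
\]
Then $\fn\cap\fk$ is spanned by the vectors $E_\gamma+\gt E_\gamma$, and $\fn\cap\fp$ by the vectors $E_\gamma-\gt E_\gamma$, for $\gamma\in\Psi(\fb)$.

Simple roots for different Borel subalgebras are identified in the canonical way. A simple root $\ga$ determines a $\mathbf P^1$-bundle $\pi_\ga:\fB\to\fF_\ga$.

\subsection{Characteristic cycles}\label{ss:cc}
Unless stated otherwise, Harish-Chandra modules have infinitesimal character $\rho$. Localization and the Riemann--Hilbert correspondence attach to such a module $X$ a $K$-equivariant perverse sheaf on $\fB$. The Euler characteristics of its stalks form a $K$-invariant function $\chi_X$. For irreducible $X$ this function is computed by the algorithm of \cite{LV}.

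Let $\Eu_\fQ$ be MacPherson's local Euler obstruction of $\bar\fQ$, extended by zero. Every $K$-invariant function $f:\fB\to\mathbf Z$ has a unique expansion $f=\sum e_\fQ(f)\Eu_\fQ$. We put
\[
m_\fQ(f)=(-1)^{\dim\fQ}e_\fQ(f),
\]
and use the same notation on $\fF_\ga$. The following facts are standard; see \cite{BDK}, \cite{Kennedy} and \cite[Ch.~IX]{KS}.
\begin{enumerate}[(a)]
\item The Euler obstruction equals $1$ at smooth points. For a variety of pure dimension it is the sum of the Euler obstructions of the components.
\item The Euler obstruction commutes with smooth pullback and with restriction to a slice transverse to the orbits.
\item (Index theorem.) $CC(X)=\sum m_\fQ(\chi_X)[T_\fQ]$. Thus $m_\fQ(X)=m_\fQ(\chi_X)$.
\item Let $\pi=\pi_\ga$, and let $\pi_*$ be integration along the fibers with respect to the Euler characteristic. Suppose that $\fR\subset\fF_\ga$ is an orbit and $e_\fR(\pi_*\Eu_\fQ)\ne0$. Then for each $(\fq,\xi)\in T^*_\fR\fF_\ga$ there is $\fb'\in\pi^{-1}(\fq)$ with $(\fb',\xi)\in T_\fQ$.
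\end{enumerate}
The associated variety $AV(X)$ is the union of the moment map images of the $T_\fQ$ with $m_\fQ(X)\neq0$ (\cite{BB}).

\subsection{Coherent continuation}
The simple reflection $s=s_\ga$ acts on invariant functions by
\begin{equation}\label{eq:s}
s f=f-\pi_\ga^*\pi_{\ga*}f.
\end{equation}
The map $X\mapsto\chi_X$ carries coherent continuation to this action (\cite{LV}, \cite{Vogan}). For irreducible $X$ write
\begin{equation}\label{eq:d}
(1+s)X=\sum_{Y\text{ irreducible}} d_s(X,Y)\,Y.
\end{equation}
If $\ga$ is in the $\tau$-invariant of $X$, the right-hand side is zero. Otherwise $d_s(X,X)=2$, and the remaining terms are the neighbors $Y$ of $X$ in the $W$-graph with $\ga\in\tau(Y)$, counted with the edge multiplicities. In particular all $d_s(X,Y)$ are nonnegative integers.

\section{Commutative $K$-orbits}

\subsection{Complex ascents}\label{ss:ascent}
Let $\fQ=K\cdot\fb$. A \emph{complex ascent} is a complex simple root $\ga$ with $\gt\ga\in\Delta^+$. Given one, put $s=s_\ga$, $\pi=\pi_\ga$ and $\fq=\pi(\fb)$. Let $\fu$ be the nilradical of $\fq$ and let $L=\pi^{-1}(\fq)\simeq\mathbf P^1$.

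By \cite[Lemma 5.1]{Vogan}, $\fQ\cap L=\{\fb\}$, and $L\smallsetminus\{\fb\}$ lies in a single orbit $s\circ\fQ$ of dimension $\dim\fQ+1$. The conormal space of $\pi(\fQ)$ at $\fq$ is $\fu\cap\fp$. This is also the conormal space of $s\circ\fQ$ at each point of $L\smallsetminus\{\fb\}$. We have
\[
\fn\cap\fp=(\fu\cap\fp)\oplus\C\eta,\qquad \eta:=E_\ga-\gt E_\ga.
\]
The Borel subalgebra $s_\ga\fb$ contains $\fh$ and lies in $s\circ\fQ$, and
\begin{equation}\label{eq:psi}
\Psi(s_\ga\fb)=\Psi(\fb)\smallsetminus\{\ga,\gt\ga\}.
\end{equation}

\begin{Def}\label{def:central}
The complex ascent $\ga$ is \emph{central} if, for each $\xi$ in some nonempty Zariski open subset of $\fu\cap\fp$, there is $Z\in\fn\cap\fk$ with
\[
Z\notin\fu\quad\text{and}\quad [Z,\xi]=[Z,\eta]=0.
\]
The orbit $\fQ$ is \emph{commutative} if $[\fn\cap\fk,\fn\cap\fp]=0$.
\end{Def}

\begin{Lem}\label{lem:chain}
Let $\fQ=K\cdot\fb$ be commutative.
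\begin{enumerate}[\upshape(i)]
\item Every complex ascent $\ga$ is central, and $s_\ga\circ\fQ$ is commutative.
\item If there is no complex ascent, then $\Psi(\fb)$ consists of imaginary roots and $\fn\cap\fp=\sum_{\ga\in J}\C E_\ga$, where $J$ is the set of noncompact imaginary simple roots.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i) take $Z=E_\ga+\gt E_\ga$. By (\ref{eq:psi}), both $\fn\cap\fk$ and $\fn\cap\fp$ are replaced by subspaces when $\fb$ is replaced by $s_\ga\fb$.

For (ii) let $\Pi_0$ be the set of imaginary simple roots. If $\beta$ is any other simple root, then $\gt\beta$ is negative. It is not in the span of $\Pi_0$, since $\gt$ fixes that span. So if a positive root $\gamma$ involves a simple root outside $\Pi_0$, then $\gt\gamma$ has a negative coefficient at some simple root outside $\Pi_0$. Hence $\Psi(\fb)$ is the set of positive roots in the span of $\Pi_0$. A nonsimple root of $\Psi(\fb)$ is a sum of two roots of $\Psi(\fb)$. If it were noncompact, one summand would be compact and the other noncompact, contradicting commutativity.
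\end{proof}

Starting from a commutative orbit $\fQ_0=\fQ$, apply complex ascents for as long as possible. This gives commutative orbits
\begin{equation}\label{eq:chain}
\fQ_i=s_i\circ\fQ_{i-1},\quad i=1,\dots,k,
\end{equation}
where $\fQ_k$ has no complex ascent. By (\ref{eq:psi}) and the lemma, $2k$ is the number of complex roots in $\Psi(\fb)$.

\subsection{The last orbit}\label{ss:last}
Write $\fQ_k=K\cdot\fb_k$ and let $J$ be as in Lemma \ref{lem:chain}(ii). For $I\subset J$ let $\fQ^I$ be the orbit through $\exp(\sum_{\ga\in I}E_{-\ga})\cdot\fb_k$.

The map
\[
\C^J\to\fB,\qquad x\mapsto\exp\Big(\sum_{\ga\in J}x_\ga E_{-\ga}\Big)\cdot\fb_k,
\]
is a normal slice to $\fQ_k$. It is equivariant for the torus in $K$ with Lie algebra $\fh\cap\fk$. The roots in $J$ are imaginary and simple, so they are linearly independent on $\fh\cap\fk$. The torus therefore contracts $\C^J$ to the origin, and its orbits are the coordinate tori $(\C^\times)^I$. Consequently the slice is everywhere transverse to the $K$-orbits, and $(\C^\times)^I$ maps into $\fQ^I$.

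An irreducible module $Y$ corresponds to an orbit $\fQ'$ and an equivariant local system $\mathcal L$ of rank one on $\fQ'$. Define $\nu(Y)$ to be the number of subsets $I\subset J$ such that $\fQ^I=\fQ'$ and the pullback of $\mathcal L$ to $(\C^\times)^I$ has nontrivial monodromy in each of the $|I|$ coordinates.

\begin{Prop}\label{prop:last}
For every invariant function $f$,
\[
m_{\fQ_k}(f)=\sum_{I\subset J}(-1)^{\dim\fQ_k+|I|}f(\fQ^I).
\]
For irreducible $Y$, $m_{\fQ_k}(Y)=\nu(Y)$.
\end{Prop}

\begin{proof}
An orbit closure meets the slice in a union of coordinate subspaces of equal dimension. By (a) and (b) of \S\ref{ss:cc}, its Euler obstruction restricts to the sum of their indicator functions. The functional $\sum_I(-1)^{|I|}f((\C^\times)^I)$ takes the value $1$ on the indicator function of $\{0\}$. It vanishes on the indicator function of every other coordinate subspace. So it equals $e_{\fQ_k}$, which proves the first formula.

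Up to shift, the perverse sheaf of $Y$ restricts to the direct sum, over the $I$ with $\fQ^I=\fQ'$, of the intermediate extensions of $\mathcal L$ from $(\C^\times)^I$. Each summand is an external product of simple perverse sheaves on $\C$. The multiplicity of the origin is $1$ for the skyscraper sheaf, $1$ for a nontrivial local system of rank one, and $0$ for the constant sheaf. Multiplying these numbers gives the second formula.
\end{proof}

\section{A Lemma}

We keep the notation of \S\ref{ss:ascent}. In this section $\fQ$ need not be commutative.

\begin{Lem}\label{lem:key}
Let $\ga$ be a central complex ascent for $\fQ$, and let $\fQ'$ be an orbit other than $\fQ$ and $s\circ\fQ$. Then there is $\xi\in\fu\cap\fp$ for which $L\times\{\xi\}$ does not meet $T_{\fQ'}$.
\end{Lem}

\begin{proof}
Suppose, to the contrary, that the closed set
\[
\Sigma=T_{\fQ'}\cap\big(L\times(\fu\cap\fp)\big)
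\]
projects onto $\fu\cap\fp$.

\noindent{\bf Step 1.} The set $\Sigma$ is a proper subset of $L\times(\fu\cap\fp)$. Otherwise $T_{\fQ'}$ would contain $T_{s\circ\fQ}$, and these are distinct irreducible varieties of the same dimension. So the fiber of $\Sigma$ over a general $\xi$ is a finite nonempty subset of $L$.

Choose $Z$ for this $\xi$ as in Definition \ref{def:central}. The group $\exp(\C Z)\subset K$ fixes $\xi$ and preserves $L$ and $T_{\fQ'}$, so it preserves the fiber. Since $Z\in\fn\smallsetminus\fu$, its orbits in $L$ are $\{\fb\}$ and $L\smallsetminus\{\fb\}$. The fiber is therefore $\{\fb\}$. Taking closures,
\begin{equation}\label{eq:D}
D:=\{\fb\}\times(\fu\cap\fp)\subset T_{\fQ'}.
\end{equation}

\noindent{\bf Step 2.} We pass to a slice. Choose $Z_1,\dots,Z_d\in\fk$ whose values at $\fq$ form a basis of the tangent space of $\pi(\fQ)$. Let $S\subset\fF_\ga$ be a small analytic normal slice to $\pi(\fQ)$ at $\fq$, with coordinates $x=(x_1,\dots,x_r)$ centered at $\fq$. Since $\fQ\to\pi(\fQ)$ is an isomorphism, $N=\pi^{-1}(S)$ is a normal slice to $\fQ$ at $\fb$. Thus $T_\fb^*N=\fn\cap\fp$, and the $dx_i$ span $\fu\cap\fp$.

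Trivialize $N\simeq S\times\mathbf P^1$, and let $z$ be an affine coordinate on $\mathbf P^1$ vanishing at $\fb$. After scaling $z$ and adding to it a linear function of $x$, we may assume that $dz=\eta$ at $\fb$. Write covectors on $N$ as $\xi\cdot dx+\zeta\,dz$.

The map $(t,y)\mapsto\exp(\sum t_iZ_i)\cdot y$ identifies a neighborhood of $L$ in $\fB$ with the product of a ball and $N$, compatibly with the orbits. So restriction of covectors identifies the part of $T_{\fQ'}$ over $N$ with the closure $\Lambda\subset T^*N$ of the conormal bundle of $\fQ'\cap N$. The set $\Lambda$ has pure dimension $r+1$, and on its smooth locus
\begin{equation}\label{eq:form}
\xi\cdot dx+\zeta\,dz=0.
\end{equation}
By (\ref{eq:D}), $\Lambda$ contains $D=\{x=0,\,z=0,\,\zeta=0\}$, which has dimension $r$.

The normalization $\tilde\Lambda$ of $\Lambda$ is smooth in codimension one and contains a divisor $\tilde D$ mapping finitely onto $D$. Near a general point of $\tilde D$ there are therefore coordinates $(\xi_1,\dots,\xi_r,\gl)$ on $\tilde\Lambda$ in which $\tilde D=\{\gl=0\}$. Here $x$, $z$ and $\zeta$ are holomorphic functions of $(\xi,\gl)$. Let
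\[
a,\ b,\ c\in\{1,2,\dots,\infty\}
\]
be their respective orders of vanishing along $\gl=0$. For $x$ this means the least order of a component. We have $a<\infty$, since $\fQ'$ does not meet $L=\{x=0\}$ and its conormal bundle is dense in $\Lambda$.

\noindent{\bf Step 3.} We claim that
\begin{equation}\label{eq:order}
a\ge b+c.
\end{equation}
(The argument is a form of the usual duality between tangent cones and limits of tangent hyperplanes; compare \cite{LT}.) Write $x=\gl^ag(\xi)+O(\gl^{a+1})$ with $g\not\equiv0$, and suppose that $a<b+c$.

Evaluate (\ref{eq:form}) on $\partial/\partial\gl$. The second term is $O(\gl^{b+c-1})$, so the coefficient of $\gl^{a-1}$ gives $\xi\cdot g=0$. Now evaluate (\ref{eq:form}) on $\partial/\partial\xi_i$. The second term is $O(\gl^{b+c})$, so the coefficient of $\gl^a$ gives $\xi\cdot\partial g/\partial\xi_i=0$. Hence
\[
g_i=\frac{\partial}{\partial\xi_i}(\xi\cdot g)-\xi\cdot\frac{\partial g}{\partial\xi_i}=0
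\]
for every $i$, a contradiction. This proves (\ref{eq:order}). In particular $b$ and $c$ are finite.

\noindent{\bf Step 4.} Fix a value $\xi$ in the coordinate neighborhood which lies in the open set of Definition \ref{def:central}, and at which the leading coefficients of $z$ and $\zeta$ are nonzero. Choose $Z$ for this $\xi$, and view elements of $\fk$ as vector fields.

There are unique holomorphic functions $h_i$ on $S$ for which $Z-\sum h_iZ_i$ is tangent to $S$. They vanish at $\fq$, because $Z$ does. Pulling the $h_i$ back to $N$, the same expression defines a vector field on $N$ of the form
\[
\mathbf v=F(x)\cdot\frac{\partial}{\partial x}+H(x,z)\frac{\partial}{\partial z}.
\]
It is tangent to $\fQ'\cap N$, so on $\Lambda$
\begin{equation}\label{eq:symbol}
\xi\cdot F(x)+\zeta H(x,z)=0.
\end{equation}

On $L$ the field $\mathbf v$ agrees with $Z$, which is a nonzero nilpotent vector field vanishing at $z=0$. Thus $H(0,z)=\kappa z^2$ with $\kappa\neq0$.

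The values of the $Z_i$ at $\fb$ are tangent to $\fQ$. So the linear part of $\mathbf v$ at $\fb$ is the action of $Z$ on $T_\fb\fB/T_\fb\fQ$. Up to sign, its transpose is $\operatorname{ad}Z$ on $\fn\cap\fp$. The equations $[Z,\xi]=0$ and $[Z,\eta]=0$ now say that $\xi\cdot F$ and $H$ have no linear terms. That is,
\[
\xi\cdot F(x)=O(|x|^2),\qquad H(x,z)=\kappa z^2+O(|x||z|+|x|^2).
\]

Restrict (\ref{eq:symbol}) to the curve in $\tilde\Lambda$ on which $\xi$ has the chosen value and $\gl$ varies. The term $\kappa\zeta z^2$ has order exactly $2b+c$. By (\ref{eq:order}), every other term has order at least $2b+2c$. Since $c\geq1$, this is impossible.
\end{proof}

\section{Characteristic cycles}

\subsection{} We first treat a single reflection.

\begin{Thm}\label{thm:step}
Let $\fQ$ be any $K$-orbit and let $s$ be the reflection in a central complex ascent for $\fQ$. Then, for every invariant function $f$,
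\[
m_\fQ(f)=m_{s\circ\fQ}\big((1+s)f\big).
\]
Equivalently, $[T_{s\circ\fQ}]$ occurs in $(1+s)[T_{\fQ'}]$ only for $\fQ'=\fQ$, and then with coefficient one.
\end{Thm}

\begin{proof}
Let $\fR=\pi(\fQ)$. We compute $e_\fR(\pi_*\Eu_{\fQ'})$ for each orbit $\fQ'$. If $\fQ'$ is neither $\fQ$ nor $s\circ\fQ$, it is zero by Lemma \ref{lem:key} and fact (d) of \S\ref{ss:cc}.

In the two remaining cases $\pi_*\Eu_{\fQ'}$ is supported on $\bar\fR$, so the coefficient is its value at $\fq$. For $\fQ'=\fQ$ this value is $1$, since $\bar\fQ\cap L=\{\fb\}$. The closure of $s\circ\fQ$ is $\pi^{-1}(\bar\fR)$, which is smooth along $L$. So for $\fQ'=s\circ\fQ$ the value is $\chi(L)=2$.

Using fact (b) we conclude that
\[
e_{s\circ\fQ}(\pi^*\pi_*f)=e_\fR(\pi_*f)=e_\fQ(f)+2e_{s\circ\fQ}(f).
\]
By (\ref{eq:s}), $(1+s)f=2f-\pi^*\pi_*f$. Hence $e_{s\circ\fQ}((1+s)f)=-e_\fQ(f)$. The theorem follows because $\dim(s\circ\fQ)=\dim\fQ+1$.
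\end{proof}

\subsection{} We can now state the main result.

\begin{Thm}\label{thm:main}
Let $\fQ$ be a commutative $K$-orbit. Choose $s_1,\dots,s_k$ as in {\upshape(\ref{eq:chain})}, and let $J$, $\fQ^I$ and $\nu$ be as in \S{\upshape\ref{ss:last}}.
\begin{enumerate}[\upshape(1)]
\item For every invariant function $f$,
\[
m_\fQ(f)=\sum_{I\subset J}(-1)^{\dim\fQ+k+|I|}\,\big((1+s_k)\cdots(1+s_1)f\big)(\fQ^I).
\]
\item For every irreducible Harish-Chandra module $X$ of infinitesimal character $\rho$,
\[
m_\fQ(X)=\sum_{X_1,\dots,X_k}d_{s_1}(X,X_1)\,d_{s_2}(X_1,X_2)\cdots d_{s_k}(X_{k-1},X_k)\,\nu(X_k),
\]
where the sum is over sequences of irreducible modules. (For $k=0$ it is $\nu(X)$.) All factors are nonnegative integers.
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma \ref{lem:chain}, Theorem \ref{thm:step} applies to each step of (\ref{eq:chain}). So $m_\fQ(f)=m_{\fQ_k}((1+s_k)\cdots(1+s_1)f)$. Part (1) follows from Proposition \ref{prop:last}. For (2), take $f=\chi_X$, expand by (\ref{eq:d}), and use the second formula of that proposition.
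\end{proof}

\begin{Rem}
Part (1) applies at any infinitesimal character, and to finite covers of linear groups. A twisted sheaf of differential operators is locally untwisted, so a Harish-Chandra sheaf still has a $K$-invariant stalk Euler characteristic. The index theorem is local and continues to hold.
\end{Rem}

\section{Consequences and examples}

\subsection{Highest weight modules}
Fix a Borel subgroup $B$ with Lie algebra $\fb=\fh+\fn$. Let $B_y\subset\fB$ be the Schubert cell of $y\in W$, and put $\fn^y=\operatorname{Ad}(y)\fn$. Let $L_w$ be the irreducible highest weight module of infinitesimal character $\rho$ with support $\bar{B_w}$, and write $CC(L_w)=\sum_y m_{y,w}[\bar{T^*_{B_y}\fB}]$. Let $w_0$ be the long element, and let $C_v=\sum_uP_{u,v}(1)\,u$ be the Kazhdan--Lusztig basis of $\mathbf Z[W]$.

\begin{Cor}\label{cor:hw}
Suppose that $\fn\cap\fn^y$ is abelian, and let $s_1\cdots s_k$ be a reduced expression for $y^{-1}w_0$. Then
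\begin{equation}\label{eq:bs}
(1+s_1)\cdots(1+s_k)=\sum_{w\in W}m_{y,w}\,C_{w^{-1}w_0}.
\end{equation}
\end{Cor}

\begin{proof}
Consider $G\times G$ with the involution exchanging the factors. Restriction to $\{\fb\}\times\fB$ identifies diagonal orbits with Schubert cells and preserves Euler obstructions. The orbit of $(\fb,y\cdot\fb)$ is commutative exactly when $\fn\cap\fn^y$ is abelian. The reflections $s_1,\dots,s_k$ of the second factor are successive complex ascents leading to the open orbit, for which $J=\emptyset$.

Let $f_x$ be $(-1)^{\ell(x)}$ times the indicator function of $B_x$. By (\ref{eq:s}), $sf_x=f_{xs}$. Theorem \ref{thm:main}(1) therefore says that $m_{B_y}(f_x)$ is the coefficient of $x^{-1}w_0$ in the left-hand side of (\ref{eq:bs}). Write that side as $\sum_vc_vC_{v^{-1}w_0}$. Since $P_{u,u'}=P_{u^{-1},u'^{-1}}$,
\[
m_{B_y}(f_x)=\sum_vc_vP_{w_0x,w_0v}(1).
\]
Now $\chi_{L_w}=\sum_x(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)f_x$. The inversion formula \cite[Thm.~3.1]{KL} states that $\sum_x(-1)^{\ell(w)-\ell(x)}P_{x,w}P_{w_0x,w_0v}=\delta_{v,w}$. It gives $m_{y,w}=c_w$.
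\end{proof}

\begin{Rem}
The hypothesis cannot be dropped. In type $A_2$ we have $(1+s)(1+t)(1+s)=C_{sts}+C_s$, although all Schubert varieties are smooth.

On the other hand the hypothesis does not make the slice homogeneous for the torus. In type $D_4$ let $y=w_0s_2s_1s_3s_4s_2$, with $\ga_2$ the branch node. Then $\fn\cap\fn^y$ is abelian, and its set of roots is $W$-conjugate to
\[
\{\ga_2,\ \ \ga_1+\ga_2,\ \ \ga_2+\ga_3,\ \ \ga_2+\ga_4,\ \ \ga_1+2\ga_2+\ga_3+\ga_4\}.
\]
The first and last of these have the same sum as the other three. So no element of $\fh$ acts on the normal space by a nonzero scalar, in contrast with the hermitian case.
\end{Rem}

\subsection{Complete cycles}
For some associated varieties only commutative orbits can occur.

\begin{Cor}\label{cor:complete}
Theorem \ref{thm:main} and Corollary \ref{cor:hw} give the whole characteristic cycle of an irreducible module $X$ in each of the following cases.
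\begin{enumerate}[\upshape(1)]
\item $X$ is a highest weight module and $AV(X)$ lies in an abelian subalgebra. This includes the highest weight Harish-Chandra modules of all hermitian groups.
\item $\fg$ is simply laced, $X$ is a highest weight module, and $AV(X)$ lies in a union of spherical nilpotent orbits.
\item $X$ is a Harish-Chandra module for $SL(n,\R)$ and $AV(X)$ consists of matrices of square zero.
\end{enumerate}
\end{Cor}

\begin{proof}
If an orbit contributes to $CC(X)$, its conormal space lies in $AV(X)$. We must deduce that the orbit is commutative. In case (1) this is immediate. The hermitian case is included because there $AV(X)\subset\fp_+$.

In case (2), suppose that $\beta$ and $\gamma$ are roots of $\fn\cap\fn^y$ whose sum is a root. Then $\xi=E_\beta+E_\gamma$ is principal in a copy of $\mathfrak{sl}(3)$, so $(\operatorname{ad}\xi)^4\neq0$. But a nilpotent orbit is spherical exactly when $(\operatorname{ad}\xi)^4=0$ (\cite{Pa}).

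In case (3), $\fp$ is the space of traceless operators that are self-adjoint for a symmetric form on $\C^n$. Since $\fh$ is $\gt$-stable, it has an eigenbasis whose Gram matrix is the permutation matrix of an involution $\sigma$. For each root $\epsilon_i-\epsilon_j\in\Psi(\fb)$, the matrix $E_{ij}+E_{\sigma(j)\sigma(i)}$ lies in $\fn\cap\fp$. The sum $\xi$ of these matrices has nonnegative entries, and has a positive entry at each position belonging to $\Psi(\fb)$. So $\xi^2=0$ implies that the product of any two elements of $\fn\cap\gt\fn$ is zero. Hence $[\fn\cap\fk,\fn\cap\fp]=0$.
\end{proof}

\subsection{The symplectic group}
The table below carries out the computation for the four highest weight modules of $Sp(4,\R)$, labelled by clans as in \cite{BZ}. Here $s$ and $t$ are the reflections in the short and long simple roots, and $T_c$ is the conormal variety of the support of $X_c$. To find the multiplicity of $T_c$ in a module, apply $1+s$ and $1+t$ as directed by the word in row $c$. Then take the coefficient of the trivial module $X_{(12)}$. The last column agrees with \cite{BZ}.

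\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$c$ & word & $(1+s)X_c$ & $(1+t)X_c$ & $CC(X_c)$\\
\hline\hline
$(12)$ & empty & $0$ & $0$ & $T_{(12)}$\\
$(1+)$ & $t$ & $0$ & $2X_{(1+)}+X_{(12)}+X_{(+1)}$ & $T_{(1+)}+T_{(++)}$\\
$(+1)$ & $s,t$ & $2X_{(+1)}+X_{(1+)}+X_{(++)}$ & $0$ & $T_{(+1)}$\\
$(++)$ & $t,s,t$ & $0$ & $2X_{(++)}+X_{(+1)}$ & $T_{(++)}$\\
\hline
\end{tabular}
\end{center}

We finish with orbits outside the highest weight family. For $Sp(4p,\R)$ let $\fl+\fu$ be a $\gt$-stable Siegel parabolic with real Levi subgroup $U(p,p)$. Since $U(p,p)$ is quasisplit, there is a Borel subalgebra $\fb\subset\fl+\fu$ with $\fb\cap\fl$ opposite to $\gt\fb\cap\fl$. Then $\fn\cap\gt\fn=\fu$ is abelian, so $\fQ=K\cdot\fb$ is commutative.

The involution exchanges $\epsilon_i$ and $\epsilon_{2p+1-i}$. So $p$ of the $p(2p+1)$ roots of $\fu$ are imaginary and the rest are complex, which gives $k=p^2$. Theorem \ref{thm:main} thus expresses the multiplicity of $T_\fQ$ in any irreducible module as a weighted count of walks of length $p^2$.

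For a principal series module $X$ the answer is a closed expression. Here $\chi_X$ is $(-1)^{\dim\fB}$ times the indicator function of the open orbit. The group is split, so the open orbit meets each fiber of each $\pi_\ga$ in $\C^\times$ or not at all. Hence $(1+s_\ga)\chi_X=2\chi_X$ for all $\ga$. Only $I=J$ contributes in Theorem \ref{thm:main}(1), and $m_\fQ(X)=2^{p^2}$.

\begin{thebibliography}{99}

\bibitem{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, Birkh\"auser, 1992.

\bibitem{AV} J. Adams and D. Vogan, \emph{Associated varieties for real reductive groups}, Pure Appl. Math. Q. 17 (2021).

\bibitem{ABM} N. Arancibia Robert, L. Barchini and P. Mezo, \emph{Micro-packets for real groups of type $G_2$}, arXiv:2510.25580.

\bibitem{BZ} L. Barchini and R. Zierau, \emph{Characteristic cycles of highest weight Harish-Chandra modules for $Sp(2n,\R)$}, arXiv:1509.00141.

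\bibitem{BF} B. Boe and J. Fu, \emph{Characteristic cycles in Hermitian symmetric spaces}, Canad. J. Math. 49 (1997).

\bibitem{BB} W. Borho and J.-L. Brylinski, \emph{Differential operators on homogeneous spaces III}, Invent. Math. 80 (1985).

\bibitem{BFL} P. Bressler, M. Finkelberg and V. Lunts, \emph{Vanishing cycles on Grassmannians}, Duke Math. J. 61 (1990).

\bibitem{BDK} J.-L. Brylinski, A. Dubson and M. Kashiwara, \emph{Formule de l'indice pour modules holonomes et obstruction d'Euler locale}, C. R. Acad. Sci. Paris 293 (1981).

\bibitem{FS} C. K. Fan and J. Stembridge, \emph{Nilpotent orbits and commutative elements}, J. Algebra 196 (1997).

\bibitem{GJL} W. Graham, M. Jeon and S. Larson, \emph{Irreducible characteristic cycles for orbit closures of a symmetric subgroup}, arXiv:2603.28392.

\bibitem{Hotta} R. Hotta, \emph{A local formula for Springer's representation}, Adv. Stud. Pure Math. 6 (1985).

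\bibitem{KSa} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem{Kennedy} G. Kennedy, \emph{MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra 18 (1990).

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Limites d'espaces tangents en g\'eom\'etrie analytique}, Comment. Math. Helv. 63 (1988).

\bibitem{LV} G. Lusztig and D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).

\bibitem{MS} L. Mihalcea and R. Singh, \emph{Mather classes and conormal spaces of Schubert varieties in cominuscule spaces}, arXiv:2006.04842.

\bibitem{Pa} D. Panyushev, \emph{Complexity and nilpotent orbits}, Manuscripta Math. 83 (1994).

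\bibitem{Tanisaki} T. Tanisaki, \emph{Holonomic systems on a flag variety associated to Harish-Chandra modules and representations of a Weyl group}, Adv. Stud. Pure Math. 6 (1985).

\bibitem{Vogan} D. Vogan, \emph{Irreducible characters of semisimple Lie groups III}, Invent. Math. 71 (1983).

\bibitem{Z} R. Zierau, \emph{Characteristic cycles of highest weight Harish-Chandra modules}, arXiv:1712.03200.

\end{thebibliography}

\end{document}
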